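# Longest common extensions over general alphabets: a short proof by splitting the distance

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gawrychowski, Kociumaka, Rytter and Waleń proved that $q$ longest common extension queries on a length-$n$ string over a general ordered alphabet can be answered online in $O(q\log\log n+n\log^* n)$ time with $O(q+n)$ symbol comparisons. We give a short, self-contained proof. We split the distance between the two queried positions into its even and odd bits. A query then becomes an ordinary walk over dyadic intervals, and all possible walks together involve only $O(n)$ blocks of the string. One ten-line procedure performs this walk, for both the preprocessing and the queries. The only other tools are union–find, merge sort and a table of range minima.

## 1. Introduction

For a string $w[1..n]$, let $\mathrm{LCE}(i,j)$ be the length of the longest common prefix of $w[i..n]$ and $w[j..n]$. Over a *general ordered alphabet*, symbols can be accessed only through unit-time comparisons with outcome $<$, $=$ or $>$. Over a *general unordered alphabet*, only equality can be tested. All other computation takes place on a word RAM with $\Omega(\log n)$-bit words. Queries are *online*: each must be answered before the next is revealed. Logarithms are binary.

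**Theorem.** *Over a general ordered alphabet, any sequence of $q$ LCE queries on a string of length $n$ can be answered online and deterministically in total time $O(q\log\log n+n\log^* n)$, including preprocessing. The algorithm uses $O(n)$ words of space and at most $n+q+O(n/\log n)$ symbol comparisons.*

*Over a general unordered alphabet, $O(q\log n+n\log^* n)$ time and $O(n+q)$ equality tests suffice.*

### Previous results

Kosolobov [10] answered $O(n)$ queries in $O(n\log^{2/3}n)$ time and suggested that $O(n+q)$ time might be possible. Gawrychowski, Kociumaka, Rytter and Waleń [8, Theorems 6.5 and 7.2] proved the time bounds above, with $O(n+q)$ comparisons. To our knowledge, theirs remains the best known approach for arbitrary queries, and no simpler proof has appeared.

Later work concerns special cases and applications. Crochemore et al. [3] answer *non-crossing* queries in $O(q+n\alpha(n))$ time, using [8] as a subroutine. Ellert and Fischer [5] compute runs in linear time by answering only the particular queries needed for that task. Ellert, Gawrychowski and Gourdel [6] use [8] to build sparse suffix trees for square detection.

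### What is new

The contribution is a simpler algorithm and proof. The time bounds are unchanged. There are two simplifications.

1. **The bits of $j-i$ determine the whole walk.** In [8], a query searches level by level for shifts that take both positions into a nested family of difference covers. We compute a single shift with one bitwise AND, and the walk is then the carry sequence of a binary counter.
2. **The procedure builds its own lookup table.** The procedure has a cap on the number of levels it uses. With cap about $\log n$, it needs no table and is fast enough to merge-sort a sample of $O(n/\log^2 n)$ suffixes. Once the sample is sorted, cap $O(\log\log n)$ suffices. This removes the separate short and coarse queries of [8], and its reduction to integer alphabets.

We keep two known ideas. Recording equal blocks in a union–find structure, and paying for the recursion with unions, comes from [8]. Finishing a query by a lookup among sorted sampled suffixes comes from [2, 10]. The splitting of an integer into its even and odd bits is the classical construction of Moser [11] and de Bruijn [4]. No lemma from these papers is assumed.

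We use one standard bound for union by rank with path compression. It follows from Tarjan's analysis [12], and the appendix gives a direct proof.

**Fact.** *Any $M$ union–find operations on $N\ge2$ elements take $O(M+N\log^* N)$ time.*

### Conventions

Queries with $i=j$ are trivial, so by symmetry we assume $i<j$. We also assume that $w[n]$ is a *sentinel*, smaller than every other symbol. Appending one changes no answer with $i<j$, and comparisons with it are decided from the indices. We write $w[p..p')$ for $w[p]\cdots w[p'-1]$.

Put $L=\lfloor\log n\rfloor+1$. The *levels* are $k=0,\dots,L-1$, so every level satisfies $2^k\le n<2^L$.

## 2. Splitting the distance

For an integer $d\ge0$, let
$$a(d)=d\ \mathrm{AND}\ (\cdots010101)_2,\qquad b(d)=d-a(d).$$
Thus $a(d)$ keeps the even-numbered bits of $d$, and $b(d)$ keeps the odd-numbered bits. For each level $k$, define
$$S_k=\{\,p\in[1..n] : p\equiv -a(d)\ \text{ or }\ p\equiv b(d)\pmod{2^k}\ \text{ for some } d\ge0\,\}.$$

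**Lemma 1.** *$|S_k|\le 6n/2^{k/2}$. Hence $N:=\sum_k|S_k|=O(n)$.*

*Proof.* Modulo $2^k$, the number $a(d)$ takes $2^{\lceil k/2\rceil}$ values and $b(d)$ takes $2^{\lfloor k/2\rfloor}$ values. This gives at most $3\cdot2^{k/2}$ residues. Each accounts for at most $\lfloor n/2^k\rfloor+1\le 2n/2^k$ positions. ∎

A *node* is a pair $(k,p)$ with $p\in S_k$. It stands for the *block* $w[p..p+2^k)$, truncated at the end of $w$. We keep one union–find structure on the $N$ nodes. It starts with singletons and is never reset.

Nodes can be addressed in constant time. For each level $k$, take a table indexed by $p\bmod 2^k$, and find the relevant residues by trying all $d<2^k$. Give each relevant residue an array indexed by $\lfloor p/2^k\rfloor$. By the count in Lemma 1, and since $\sum_k2^k<2n$, this takes $O(n)$ time and space.

## 3. The procedure

Given $i<j$, put $a=a(j-i)$ and $b=b(j-i)$, so that $i+a=j-b$. A single cursor $x$ starts at this common value and represents the two positions $x-a$ and $x+b$. We round $x$ up to multiples of $2,4,8,\dots,2^c$, checking that the text we pass over matches. The parameter $c\in[1..L]$ is the *cap*.

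```
Query(i, j, c)
 1   a ← a(j−i);  b ← b(j−i);  x ← i + a
 2   for k ← 0 to c−1:
 3       if bit k of x is 1:  Skip(k)
 4   answer (x−a−i) + Lookup(x−a, x+b)

Skip(k)                 // shares i, a, b, x with Query; u, v are local
 5   u ← (k, x−a);  v ← (k, x+b)
 6   if Find(u) = Find(v):  { x ← x + 2^k;  return }
 7   if k > 0:  { Skip(k−1);  Skip(k−1) }
 8   else if w[x−a] = w[x+b]:  x ← x + 1
 9   else:  stop the whole query, with answer x−a−i
10   Union(u, v)
```

Here Lookup returns the LCE of its two arguments. We implement it in Section 4.

For example, if $i=3$ and $j=30$, then $j-i=(11011)_2$, so $a=17$ and $b=10$. Until a mismatch stops it, the loop takes the cursor through $20,24,32,64,\dots$. It checks blocks of length $4$ at positions $(3,30)$, length $8$ at $(7,34)$, length $32$ at $(15,42)$, and so on.

**Lemma 2 (correctness).** *If $c=L$, then Query answers $\mathrm{LCE}(i,j)$ without reaching line 4. If $c<L$, it answers $\mathrm{LCE}(i,j)$ provided that Lookup is correct on pairs of distinct positions in $S_c$.*

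*Proof.* By induction on $k$, a call Skip$(k)$ that returns has added exactly $2^k$ to $x$. Therefore iteration $k$ of the loop starts with $2^k\mid x$ and, if completed, ends with $2^{k+1}\mid x$. It also follows that every call Skip$(k)$, recursive or not, starts with $2^k\mid x$.

We maintain two invariants:

- **(A)** $w[i..x-a)=w[j..x+b)$.
- **(B)** Distinct nodes in the same class have the same level $k$, and their blocks are equal and have full length $2^k$.

Invariant (A) is trivial at the start of each query, and (B) is trivial for singletons. The sentinel occurs only once and $i<j$, so the matching text in (A) cannot include it. Hence
$$1\le x-a\le x\le x+b\le n. \tag{1}$$
Together with $2^k\mid x$, this shows that $u$ and $v$ in line 5 are nodes. They are distinct because $a+b=j-i>0$.

Line 6 preserves (A) by (B), and line 8 preserves it by the comparison just made. When line 10 is reached, the cursor has just passed over the blocks of $u$ and $v$. These are equal by (A), so the union preserves (B).

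By (A), an answer given in line 9 is correct, and so is an answer given in line 4 if Lookup is correct. At line 4 we have $2^c\mid x$. For $c<L$, this and (1) put both arguments of Lookup in $S_c$. For $c=L$ it contradicts (1), because $2^L>n$. ∎

**Lemma 3 (cost).** *Any sequence of $r$ calls to Query whose caps sum to $C$ takes $O(C+n\log^* n)$ time and makes at most $n+r$ symbol comparisons, not counting Lookup. All these comparisons are equality tests.*

*Proof.* Say that a call to Skip is *open* if it gets past line 6. An open call at level $k$ ends in one of two ways.

- *It reaches line 10.* Then it merges two different classes of level $k$, since the classes differed at line 6 and the calls in between touched only lower levels. This happens at most $|S_k|$ times in the entire sequence.
- *It is on the recursion stack when line 9 stops the query.* In each query, this happens to at most one call at each level below the cap.

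Symbols are compared only in open calls at level $0$, once per call. This gives at most $|S_0|+r=n+r$ comparisons.

Over all levels, there are at most $N+C$ open calls. Line 3 makes at most $C$ calls to Skip, and every other call is one of the two children of an open call. So there are at most $2N+3C$ calls. Each does constant work and at most three union–find operations. Lemma 1 and the Fact give the time bound. ∎

## 4. Proof of the theorem

For an unordered alphabet, answer every query with cap $L$. Lemmas 2 and 3, with $r=q$ and $C=qL$, give the claim.

For an ordered alphabet, let $K=\lceil4\log L\rceil=O(\log\log n)$. We may assume $K<L$, since otherwise $n$ is bounded by a constant and the preceding algorithm suffices. By Lemma 1,
$$m:=|S_K|\le 6n/L^2 .$$

**Preprocessing.** Merge-sort the suffixes starting in $S_K$. To compare the suffixes at $p<p'$, compute $\ell=\mathrm{Query}(p,p',L)$ and compare $w[p+\ell]$ with $w[p'+\ell]$. Both symbols exist because of the sentinel. By Lemma 2, these calls do not need Lookup.

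Let $p_1,\dots,p_m$ be the sorted order, and store the rank of each position. Compute $h_s=\mathrm{LCE}(p_s,p_{s+1})$ for all $s<m$ by $m-1$ further calls with cap $L$. In total we have made $r_0\le 2mL\le 12n/L$ calls, and their caps sum to at most $12n$.

Suffixes with a given prefix are consecutive in sorted order, so
$$\mathrm{LCE}(p_s,p_t)=\min(h_s,\dots,h_{t-1})\qquad\text{for } s<t .$$
Tabulate the minimum of $h$ on every interval whose length is a power of two, as in [1]. By doubling, this takes $O(m\log m)=O(n)$ time and space. Every interval is the union of two tabulated intervals, which we locate using a precomputed table of integer logarithms. Thus Lookup on $S_K$ takes constant time and compares no symbols.

**Queries.** Answer each incoming query $(i,j)$ by $\mathrm{Query}(i,j,K)$. This is correct by Lemma 2.

**Total cost.** Apply Lemma 3 to the preprocessing and the queries together, with $r\le r_0+q$ and $C\le 12n+qK$. The remaining work, including all lookups, takes $O(n+q)$ time. The total time is therefore
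$$O(q\log\log n+n\log^* n).$$
Query makes at most $n+r_0+q$ symbol comparisons, and merge sort makes at most $r_0$ more. The total is at most $n+q+24n/L$. All structures occupy $O(n)$ words. ∎

## 5. Comparison with the original proof

The table lists the steps leading to the main theorem of [8], with the numbering of its arXiv version, and what takes their place here.

| In [8] | Here |
|---|---|
| A monotone family of covers with four required properties, imported from [7] (Lemma 6.1) | A count of even and odd bits (Lemma 1) |
| A search for a valid shift at each level, with membership tests (Lemma 6.3) | One shift and a binary counter (lines 1–3) |
| Three auxiliary query types (sparse short, short and coarse) and the reductions that combine them (Lemmas 3.1, 6.2, 6.3) | One procedure with a cap |
| A four-case induction on recursive calls, later adapted to covers (Lemmas 4.1, 6.2) | A direct count of open calls (Lemma 3) |
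| Ranking blocks, building an encoded string, and applying linear-time suffix-array and range-minimum constructions to it (Lemmas 5.2, 6.4) | Merge sort using Query, and a doubling table |
| An extra union–find structure to limit symbol comparisons (Theorem 5.3) | The case $k=0$ of the count in Lemma 3 |
| Tarjan's bound and estimates on inverse Ackermann functions (Lemmas 2.3, 2.4) | The elementary $\log^*$ argument below |

The sets $S_k$ are themselves nested difference covers. The algorithm never searches them or tests membership in them, because the same pair $(a,b)$ aligns the two positions at every level.

## Appendix: the union–find bound

This is the rank-grouping argument of Hopcroft and Ullman [9], with the charging refined as in Tarjan [12]. It is included only to keep the paper self-contained.

Use union by rank with path compression. Ranks strictly increase along parent pointers, the rank of a non-root is final, and the rank of an element's parent never decreases. When an element attains rank $\rho$, its tree has at least $2^\rho$ elements, and these trees are disjoint for different elements attaining rank $\rho$. So ranks are at most $\log N$, and at most $N/2^t$ elements have final rank greater than $t$.

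Divide the ranks into $O(\log^* N)$ groups
$$\{0,1\},\ (1,2],\ (2,4],\ (4,16],\ \dots,\ (t,2^t],\ \dots$$
A Union costs two Finds plus constant time, so it suffices to count the edges on Find paths. Call an edge *crossing* if the ranks of its ends lie in different groups. Charge the last edge of each path, and its last crossing edge, to the Find. These charges total $O(M)$.

Charge every other edge to its lower end $u$. Compression gives $u$ a new parent of strictly larger rank. There are two cases.

- *The edge is crossing.* Another crossing edge follows it, so the rank of $u$'s parent moves to a higher group. This happens $O(\log^* N)$ times per element.
- *The edge is not crossing.* Then the rank of $u$'s parent was in $u$'s own group and has now increased. In the group $(t,2^t]$, this happens at most $2^t$ times for each of at most $N/2^t$ elements. In the group $\{0,1\}$, it happens at most once per element. So each group receives at most $N$ such charges.

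The total is $O(M+N\log^* N)$. ∎
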